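\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\allowdisplaybreaks[3]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}

\title[The distribution of gaps between sign changes]{A note on the distribution of gaps between sign changes of $\Delta(x)$, $P(x)$ and $E(T)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Divisor problem, Circle problem, Mean square of the Riemann zeta-function, Gaps between sign changes}
\subjclass{Primary 11N37; Secondary 11P21, 11M06}

\begin{document}

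\begin{abstract}
We study the gaps between consecutive sign changes of the error terms in the divisor problem, the circle problem and the mean square of the Riemann zeta-function.
We show that these gaps have a continuous limit law on the scale $\sqrt{x}$, and we obtain an asymptotic formula for each of their moments of order greater than one.
The proof combines an approximation of the error term that is uniform on most intervals of length $\sqrt{x}$ with a resampling argument for the limiting random function.
The same approximation gives the limiting distribution and the mean square in the circle problem along integer radii.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Let $d(n)$ be the number of divisors of $n$, let $r(n)$ be the number of representations of $n$ as a sum of two squares, and let $\gamma$ be Euler's constant. Put
\begin{align*}
\Delta(x) &= \sum_{n \le x} d(n) - x(\log x + 2\gamma - 1), \qquad
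P(x) = \sum_{0 \le n \le x} r(n) - \pi x,\\
E(x) &= \int_0^x |\zeta(\tfrac12 + it)|^2\,dt - x\Bigl(\log\frac{x}{2\pi} + 2\gamma - 1\Bigr).
\end{align*}
Throughout, $R$ denotes any one of these three functions.
We call $x > 1$ a sign change if $R$ takes both positive and negative values in every neighbourhood of $x$.
The functions $\Delta$ and $P$ are strictly decreasing between consecutive integers, and $E$ is analytic, so the sign changes form a discrete sequence $x_1 < x_2 < \cdots$.
On each interval $(x_n, x_{n+1})$ we have either $R \ge 0$ or $R \le 0$. Define
\[
\delta_n = \frac{x_{n+1} - x_n}{\sqrt{x_n}}
\quad\text{and}\quad
M_\alpha(X) = \sum_{x_n \le X} (x_{n+1} - x_n)^\alpha .
\]
It is known that
\begin{equation}\label{Tong}
\delta_n \ll 1 .
\end{equation}
This is due to Tong \cite{To} for $\Delta$; see \cite{HBT} for all three functions.
Ivi\'c and te Riele \cite{ItR} investigated the gaps between the zeros of $E(x) - \pi$, both theoretically and numerically.
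Heath-Brown and Tsang \cite{HBT} then showed that a positive proportion of $[X, 2X]$ is covered by intervals of length $\gg \sqrt{X}(\log X)^{-5}$ that contain no sign change.
For $\alpha > 1$ these results give
\[
X^{(\alpha+1)/2}(\log X)^{-5(\alpha-1)} \ll M_\alpha(X) \ll X^{(\alpha+1)/2}.
\]
They leave open whether $M_\alpha(X)$ has an asymptotic formula, and whether the numbers $\delta_n$ obey a limit law.

The values of $R$ are much better understood.
Heath-Brown \cite{HB} proved that $x^{-1/4}R(x)$ has a limiting distribution, by approximating it in mean square by a fixed number of terms of its Vorono\"{\i} or Atkinson series.
Such an approximation cannot control gaps, because an arbitrarily narrow spike is enough to cut a gap in two.
In this note we rule out such spikes on most intervals, and we answer both questions.

\begin{theorem}\label{Gaps}
Let $R$ be $\Delta$, $P$ or $E$.
There is a bounded random variable $\Lambda = \Lambda_R$, almost surely positive and without atoms, with the following properties as $X \to \infty$.
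For every $u > 0$,
\begin{equation}\label{Count}
\#\{n : x_n \le X,\ \delta_n > u\} = \bigl(2\,\EE[\Lambda^{-1}\one_{\Lambda > u}] + o(1)\bigr)\sqrt{X}.
\end{equation}
For every real $\alpha > 1$,
\begin{equation}\label{Moments}
M_\alpha(X) \sim \frac{2\,\EE[\Lambda^{\alpha-1}]}{\alpha+1}\,X^{(\alpha+1)/2}.
\end{equation}
\end{theorem}

Up to a constant factor, $\Lambda$ is the length of the interval of constant sign around the origin for an explicit random trigonometric series.
In Section \ref{Sec_Gaps} we deduce the theorem from a uniform approximation of $R$, which we prove in Section \ref{Sec_Unif}.
In Section \ref{Sec_Int} we apply the same approximation to circles of integer radius.
We write $e(x) = e^{2\pi i x}$, and $\|x\|$ is the distance from $x$ to $\ZZ$.

\section{\textbf{Proof of Theorem \ref{Gaps}}}\label{Sec_Gaps}

We attach to $R$ the following data.
\[
\renewcommand{\arraystretch}{1.25}
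\begin{array}{c|cccc}
R & \nu & a_n & \beta & \kappa\\ \hline
\Delta & 2 & d(n)/(\pi\sqrt2) & -\pi/4 & 0\\
P & 1 & -r(n)/\pi & \pi/4 & 0\\
E & \sqrt{2/\pi} & (2/\pi)^{1/4}(-1)^n d(n) & -\pi/4 & 1/6
\end{array}
\]
In the variable $y = \nu\sqrt{x}$, put
\[
F(y) = x^{-1/4}R(x), \qquad F_M(y) = \sum_{n \le M}\frac{a_n}{n^{3/4}}\cos(2\pi y\sqrt n + \beta).
\]

\begin{proposition}\label{Unif}
For every integer $M \ge 1$,
\[
\limsup_{Y \to \infty}\frac1Y\sum_{2 \le k \le Y}\ \sup_{k \le y \le k+1}|F(y) - F_M(y)|^2 \ll M^{-1/200},
\]
where $k$ runs over the integers.
\end{proposition}

We assume this proposition for the rest of the section.
We first turn the random model of \cite{HB} into a random function.
Let $q$ run over the squarefree positive integers, and let $\theta_q$ be independent and uniform on $\RR/\ZZ$. Put
\[
h_q(v) = \sum_{m \ge 1}\frac{a_{qm^2}}{m^{3/2}}\cos(2\pi mv + \beta), \qquad
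X_q(t) = q^{-3/4}h_q(\theta_q + t\sqrt q).
\]
Let $\cF_M(t)$ be the part of the double series $\sum_q X_q(t)$ with $qm^2 \le M$.
Thus $F_M(y+t)$ is the value of $\cF_M(t)$ at $\theta_q = y\sqrt q$.

Fix $A > 0$, and let $y$ be uniform on $[A+2, Y]$.
The numbers $\sqrt q$ are linearly independent over $\mathbb{Q}$.
By the Kronecker--Weyl theorem, $F_M(y + \cdot)$ therefore converges in law to $\cF_M$ in $C[-A, A]$ as $Y \to \infty$.
Proposition \ref{Unif} now gives
\[
\EE\max_{|t| \le A}|\cF_{M'}(t) - \cF_M(t)|^2 \ll_A M^{-1/200} \qquad (M' > M).
\]
Hence $\cF_M$ converges in this norm, for every $A$, to a random continuous function $\cF$ on $\RR$.
By Proposition \ref{Unif} again, for every bounded open interval $I$,
\begin{equation}\label{Law}
\inf_{t \in I}F(y+t) \to \inf_{t \in I}\cF(t)
\quad\text{and}\quad
\sup_{t \in I}F(y+t) \to \sup_{t \in I}\cF(t)
\quad\text{in law}.
\end{equation}

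Two properties of $\cF$ follow by letting $M \to \infty$.
First, $\cF - X_q$ does not depend on $\theta_q$.
Second, if $\cQ_0$ is a finite set, then $\sum_{q \in \cQ_0}X_q$ is the conditional expectation of $\cF$ given $(\theta_q)_{q \in \cQ_0}$.
By Jensen's inequality, for every compact interval $I$,
\begin{equation}\label{Jensen}
\EE\max_{t \in I}\Bigl|\sum_{q \in \cQ_0}X_q(t)\Bigr| \le \EE\max_{t \in I}|\cF(t)| < \infty .
\end{equation}

The length of a gap is not continuous at a function that touches zero without crossing it.
The next lemma deals with this, and it will also show that $\Lambda$ has no atoms.

\begin{lemma}\label{NoAtom}
Let $u \ge 0$, and let $I$ be a compact interval, possibly a single point. Then
\[
Z = \min_{s \in I}\max\{\cF(s), \cF(s+u)\}
\]
is almost surely non-zero. The same holds with $-\cF$ in place of $\cF$.
\end{lemma}

\begin{proof}
We treat $\cF$; for $-\cF$ one replaces $a_n$ by $-a_n$.
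Let $q \equiv 1 \pmod 4$ be prime.
Then $a_{qm^2} \ll d(m^2)$, so the functions $h_q$ are uniformly bounded and equicontinuous.
They have mean zero, and $|a_q|$ is a positive constant.
Hence there is a $c > 0$, independent of $q$, such that $h_q < -c$ on a subset of $\RR/\ZZ$ of measure at least $c$.

Choose $c_1 > 0$ so that $|h_q(v) - h_q(v')| \le c/4$ whenever $\|v - v'\| < c_1$.
Let $\cQ$ be the set of primes $q \equiv 1 \pmod 4$ with $\|u\sqrt q\| < c_1$.
For $b \ne 0$ and any real $b'$, the sequence $b\sqrt p + b'p$ over the primes is uniformly distributed modulo one \cite[Theorem 2.1]{BKMST}.
Taking $b \in u\ZZ$ and $b' \in \frac14\ZZ$, we see that $\cQ$ has positive density in the primes if $u > 0$.
This is also true if $u = 0$. In particular,
\begin{equation}\label{Diverge}
\sum_{q \in \cQ}q^{-3/4} = \infty .
\end{equation}

Suppose that the event $\Omega = \{Z = 0\}$ has positive probability.
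Let $s^*$ be the least point of $I$ at which the minimum defining $Z$ is attained.
For $q \in \cQ$, replace $\theta_q$ by an independent copy, and write $X_q'$, $Z'$, $\Omega'$ for the resulting objects.
The new random function is $\cF - X_q + X_q'$.
Since $\Omega$ can be approximated by events depending on finitely many coordinates, $\PP(\Omega \setminus \Omega') \to 0$ as $q \to \infty$.

Suppose now that
\[
X_q(s^*) > -\tfrac{c}{2}q^{-3/4} \quad\text{and}\quad X_q'(s^*) < -cq^{-3/4}.
\]
Then $X_q' < X_q$ at both $s^*$ and $s^* + u$, by the definition of $\cQ$, and so $Z' < Z$.
Given all the original variables, the second inequality has probability at least $c$. Therefore
\[
c\,\PP\bigl(\Omega \cap \{X_q(s^*) > -\tfrac c2 q^{-3/4}\}\bigr) \le \PP(\Omega \setminus \Omega') \to 0 .
\]
As $X_q \ll q^{-3/4}$, it follows that
\[
\EE[\one_\Omega X_q(s^*)] \le -\tfrac c4\,\PP(\Omega)\,q^{-3/4}
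\]
for all large $q \in \cQ$.
By \eqref{Diverge}, finite sums of these expectations are unbounded. This contradicts \eqref{Jensen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Gaps}]
By Lemma \ref{NoAtom} with $u = 0$, the minimum and the maximum of $\cF$ on a fixed compact interval are almost surely non-zero.
In particular $\cF(0) \ne 0$ almost surely, and hence
\[
\ell^{\pm} = \inf\{t > 0 : \cF(\pm t)\cF(0) < 0\}
\]
are almost surely positive. Put
\[
\ell = \ell^- + \ell^+ \quad\text{and}\quad \Lambda = 2\ell/\nu .
\]

Suppose that $\ell = u$ for a given $u > 0$, and that $\cF(0) > 0$.
Then $\cF \ge 0$ on $[-\ell^-, \ell^+]$, and $\cF$ vanishes at both endpoints.
Let $I$ be an interval with rational endpoints and length less than $u$ that contains $-\ell^-$.
For each $s \in I$, one of $s$ and $s + u$ lies in $[-\ell^-, \ell^+]$, and so $Z = 0$ for this $I$.
There are countably many such intervals, and the case $\cF(0) < 0$ is the same.
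Thus Lemma \ref{NoAtom} gives $\PP(\ell = u) = 0$.

The sign changes of $F$ are the points $y_n = \nu\sqrt{x_n}$.
For $y_n \le y < y_{n+1}$, put $\ell^-(y) = y - y_n$ and $\ell^+(y) = y_{n+1} - y$.
These are bounded, by \eqref{Tong}.
For $a, b > 0$, we have $\ell^-(y) \ge a$ and $\ell^+(y) \ge b$ exactly when
\[
\inf_{-a < t < b}F(y+t) \ge 0 \quad\text{or}\quad \sup_{-a < t < b}F(y+t) \le 0,
\]
and these two cases are disjoint.
The limits in \eqref{Law} have no atom at zero.
Hence the proportion of such $y \le Y$ tends to
\[
\PP\Bigl(\min_{[-a,b]}\cF \ge 0\Bigr) + \PP\Bigl(\max_{[-a,b]}\cF \le 0\Bigr) = \PP(\ell^- \ge a,\ \ell^+ \ge b).
\]
It follows that $\ell^\pm$ are bounded, and that $(\ell^-(y), \ell^+(y))$ converges in law to $(\ell^-, \ell^+)$.
Thus, for every continuous function $\psi$ on $[0, \infty)$,
\[
\sum_{y_n \le Y}(y_{n+1} - y_n)\psi(y_{n+1} - y_n)
= \int_{y_1}^Y\psi(\ell^-(y) + \ell^+(y))\,dy + O(1)
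= (\EE\psi(\ell) + o(1))Y .
\]

By \eqref{Tong} we have $y_{n+1} - y_n = \frac\nu2\delta_n(1 + O(x_n^{-1/2}))$.
Taking $Y = \nu\sqrt X$, we obtain
\begin{equation}\label{Weak}
\sum_{x_n \le X}\delta_n\varphi(\delta_n) = (2\,\EE\varphi(\Lambda) + o(1))\sqrt X
\end{equation}
for every continuous function $\varphi$ on $[0, \infty)$.
Since $\Lambda$ has no atoms, \eqref{Weak} extends to $\varphi(t) = t^{-1}\one_{t > u}$, which gives \eqref{Count}.
Finally, $M_\alpha(X) = \sum_{x_n \le X}\delta_n^\alpha x_n^{\alpha/2}$.
So \eqref{Weak} with $\varphi(t) = t^{\alpha-1}$ and partial summation give \eqref{Moments}.
\end{proof}

\section{\textbf{Proof of Proposition \ref{Unif}}}\label{Sec_Unif}

For the terms with $N < n \le 2N$, the large sieve bounds the mean square in Proposition \ref{Unif} by $O(N^\varepsilon)$, which just fails to be summable over dyadic $N$.
We therefore need a power saving in a large value estimate for sums with square-root phases.
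Savings of this kind, also for perturbed phases, were obtained by de Faveri and Pandey \cite{FP} in their work on the sixth moment of $\zeta$.
We give a full proof of the weak version that we need, and we claim no novelty for its method.
Bounding the additive energy of the set of large values is an idea of Guth and Maynard \cite{GM}.
The combination of a higher energy with Poisson summation is used for prime power moduli by Miao and Zhang \cite{MZ}.

\begin{lemma}\label{Large}
Let $N \ge 1$ be an integer, let $0 \le \eta \le N^{-31/16}$, and put $\lambda(x) = \sqrt x - \eta x^{3/2}$. Let
\[
S(y) = \sum_{N < n \le 2N}b_n e(y\lambda(n)), \qquad |b_n| \le 1 .
\]
If $W \subset [0, N^{5/8}]$ is $1$-separated, then
\[
\sum_{y \in W}|S(y)|^2 \ll N^{17/8 - 1/160}\log 2N .
\]
\end{lemma}

\begin{proof}
We may assume that $N$ is large. Put
\[
K = N^{1/8}, \qquad H = N^{1/16}, \qquad Y_0 = K\sqrt N = N^{5/8}, \qquad J = |W| \ll Y_0 .
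\]
We split $W$ dyadically according to the size of $|S| \le N$.
It then suffices to show that
\begin{equation}\label{Goal}
JV^2 \ll N^{17/8 - 1/160}
\end{equation}
when $|S| \ge V$ on $W$.
This is trivial unless $V \ge N^{3/4 - 1/320}$, which we now assume.

Let $g$ be the inverse function of $\lambda$, taken on $[\frac14\sqrt N, 4\sqrt N]$ with values $\asymp N$.
Then $g(u)/u^2$ is an analytic function of $\eta u^2$ that equals $1$ at the origin. Since $\eta N^2 \le H$,
\begin{equation}\label{Inverse}
g(u) = u^2 + \vartheta(u), \qquad \vartheta^{(j)}(u) \ll_j HN^{-j/2}.
\end{equation}

\emph{Step 1: mean values.}
Let $I_j$ be the number of $(y_1, \dots, y_{2j}) \in W^{2j}$ with
\[
|y_1 + \dots + y_j - y_{j+1} - \dots - y_{2j}| \le N^{-1/2}.
\]
Thus $I_1 = J$. Let $Q(u) = \sum_{y \in W}c_y e(yu)$ with $|c_y| \le 1$, and let $j \in \{1, 3\}$.
On an interval of length $\sqrt N$ with centre $u_0$, the function $(\sin \pi v/\pi v)^2$ with $v = (u - u_0)/\sqrt N$ is $\gg 1$.
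Inserting this weight and expanding, we see that the integrals of $|Q^j|^2$ and $Y_0^{-2}|(Q^j)'|^2$ over the interval are $O(\sqrt N I_j)$.
We also have the elementary inequality
\begin{equation}\label{Sobolev}
\max_I|f|^2 \ll |I|^{-1}\int_I|f|^2 + |I|\int_I|f'|^2
\end{equation}
for any interval $I$.
Hence, if the points $u_i$ are $Y_0^{-1}$-separated and lie in an interval of length $U$, then
\begin{equation}\label{MV}
\sum_i|Q(u_i)|^{2j} \ll Y_0(U + \sqrt N)I_j .
\end{equation}

\emph{Step 2: spacing.}
We claim that an interval of length $Y_0^{-1}$ contains $\lambda(n') - \lambda(n)$ for only $O(N/K)$ pairs $n \ne n'$ in $(N, 2N]$.
Let $s$ be one such difference in the interval. By symmetry we may assume that $s > 0$, and then $N^{-1/2} \ll s \le \sqrt N$.
For every pair counted we have $n' = g(\lambda(n) + s) + O(1/K)$.
So $n$ determines $n'$, and $\|\phi(n)\| \ll 1/K$, where
\[
\phi(x) = g(\lambda(x) + s) - x = 2s\lambda(x) + s^2 + \vartheta(\lambda(x) + s) - \vartheta(\lambda(x)).
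\]
By \eqref{Inverse}, $\phi' \asymp sN^{-1/2}$ and $-\phi'' \asymp sN^{-3/2}$ on $[N, 2N]$.
If $s \le 1$, we count separately for each integer near the range of $\phi$. The number of $n$ is then
\[
\ll s\sqrt N\Bigl(\frac{\sqrt N}{Ks} + 1\Bigr) \ll \frac NK .
\]
If $s > 1$, the Erd\H{o}s--Tur\'an inequality and van der Corput's second derivative test bound the number of $n$ by
\[
\ll \frac NK + \sum_{h \le K}\frac1h\Bigl(N(hsN^{-3/2})^{1/2} + (hsN^{-3/2})^{-1/2}\Bigr)
\ll \frac NK + \sqrt{KN} + N^{3/4} \ll \frac NK .
\]
This proves the claim. Put $\rho(u) = \sum_{y \in W}e(yu)$. The claim and \eqref{MV} give
\begin{equation}\label{Diff}
\sum_{n \ne n'}|\rho(\lambda(n) - \lambda(n'))|^{2j} \ll \frac NK\,Y_0\sqrt N I_j = N^2I_j \qquad (j = 1, 3).
\end{equation}

\emph{Step 3: the energy of $W$.}
In a sextuple counted by $I_3$, the point $y_6$ is determined by $t = y_1 + y_2 + y_3 - y_4 - y_5$. By \eqref{Sobolev},
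\[
V^2 \le |S(y_6)|^2 \ll \sqrt N\int_{|v| \le N^{-1/2}}\bigl(|S(t+v)|^2 + N^{-1}|S'(t+v)|^2\bigr)\,dv .
\]
We sum the right-hand side over all $(y_1, \dots, y_5) \in W^5$, expand the squares, and use $|b_n| \le 1$.
By H\"older's inequality and \eqref{Diff},
\[
I_3V^2 \ll \sum_{n, n'}|\rho(\lambda(n) - \lambda(n'))|^5 \ll NJ^5 + N^2J^{1/4}I_3^{3/4}.
\]
Since $J \ll N^{5/8}$ and $V \ge N^{3/4 - 1/320}$, it follows that
\begin{equation}\label{Energy}
I_3 \ll NJ^5V^{-2} + N^8JV^{-8} \ll JN^{2 + 1/40}.
\end{equation}

\emph{Step 4: Poisson summation.}
Choose $c_y$ of modulus one with $c_yS(y) = |S(y)|$, and let $Q$ be as in Step 1. Then
\[
JV \le \sum_{N < n \le 2N}|Q(\lambda(n))| .
\]
Fix a smooth function $w \ge 0$ supported in $[\frac12, 2]$, with $w \ge 1$ on $[\frac34, \frac32]$.
Put $\omega(u) = N^{-1/2}g'(u)w(u/\sqrt N)$, so that $\omega^{(j)} \ll_j N^{-j/2}$.
We apply Cauchy's inequality, insert the weight $w(\lambda(n)/\sqrt N)$, apply Poisson summation and substitute $u = \lambda(x)$. This gives
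\begin{equation}\label{Poisson}
J^2V^2 \ll N^{3/2}\sum_{m \in \ZZ}|B_m|, \qquad B_m = \int\omega(u)|Q(u)|^2e(mg(u))\,du .
\end{equation}
We have $B_{-m} = \overline{B_m}$, and $B_0 \ll J\sqrt N$ by Step 1.
If $m > 4K$ and $|h| \le Y_0$, then $mg'(u) + h \gg m\sqrt N$ on the support of $\omega$.
Two integrations by parts give $B_m \ll J^2m^{-2}N^{-3/2}$, so these $m$ are negligible.

Now let $1 \le m \le 4K$, and put
\[
D(h) = e\Bigl(\frac{h^2}{4m}\Bigr)\int\omega(u)e(mg(u) + hu)\,du
= \int\omega\Bigl(u - \frac h{2m}\Bigr)e\Bigl(m\vartheta\Bigl(u - \frac h{2m}\Bigr) + mu^2\Bigr)du .
\]
Differentiating the second expression, we find that
\[
|D'(h)| = \frac1{2m}\Bigl|\int\bigl(\omega'(u) + 2\pi im\vartheta'(u)\omega(u)\bigr)e(mg(u) + hu)\,du\Bigr| .
\]
The amplitude here has total variation $O(mHN^{-1/2})$, and $g'' \asymp 1$.
So the second derivative test for integrals gives
\begin{equation}\label{Kernel}
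D(h) \ll m^{-1/2}, \qquad D'(h) \ll m^{-1/2}HN^{-1/2}.
\end{equation}
Expanding $|Q|^2$, we have
\[
B_m = \sum_{y \in W}c_ye\Bigl(-\frac{y^2}{4m}\Bigr)T\Bigl(\frac y{2m}, y\Bigr), \qquad
T(u, \xi) = \sum_{z \in W}\overline{c_z}\,e\Bigl(-\frac{z^2}{4m}\Bigr)D(\xi - z)e(zu).
\]
For $0 \le y \le Y_0$,
\[
|T(u, y)|^6 \le \frac1{Y_0}\int_0^{Y_0}|T(u, \xi)|^6\,d\xi + 6\int_0^{Y_0}|T(u, \xi)|^5|\partial_\xi T(u, \xi)|\,d\xi .
\]
We take $u = y/(2m)$ and sum over $y \in W$.
These points are $Y_0^{-1}$-separated and lie in an interval of length $Y_0/m \gg \sqrt N$.
For each fixed $\xi$, we apply H\"older's inequality, \eqref{MV} and \eqref{Kernel}. This yields
\[
\sum_{y \in W}\Bigl|T\Bigl(\frac y{2m}, y\Bigr)\Bigr|^6 \ll m^{-3}\bigl(1 + Y_0HN^{-1/2}\bigr)\frac{Y_0^2I_3}{m} \ll m^{-4}KHY_0^2I_3 .
\]
By H\"older's inequality and \eqref{Energy}, we conclude that
\[
\sum_{1 \le m \le 4K}|B_m| \ll J^{5/6}K^{1/3}\bigl(KHY_0^2I_3\bigr)^{1/6} \ll JN^{5/8 - 1/160}.
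\]
Inserting this into \eqref{Poisson} proves \eqref{Goal}.
\end{proof}

Next we truncate the series for $F$. For large $Y$, put $N_0 = Y^{33/32}$ and
\[
G_M(z) = \sum_{n \le M}\frac{a_n}{n^{3/4}}\cos\Bigl(2\pi\Bigl(z\sqrt n + \frac{\kappa n^{3/2}}{z}\Bigr) + \beta\Bigr).
\]

\begin{lemma}\label{Trunc}
Uniformly for $Y \le y \le 2Y + 1$, as $Y \to \infty$,
\[
\min_{|z - y| \le Y^{-1/2}}G_{N_0}(z) - o(1) \le F(y) \le \max_{|z - y| \le Y^{-1/2}}G_{N_0}(z) + o(1).
\]
\end{lemma}

\begin{proof}
Here $x \asymp Y^2$ and $N_0 \asymp x^{33/64}$.
For $R = \Delta$ and $R = P$, the truncated Vorono\"{\i} formulas \cite[Chapters 3 and 13]{Iv} state that
\[
R(x) = x^{1/4}F_M(y) + O(x^{1/2 + \varepsilon}M^{-1/2}) \qquad (1 \le M \le x).
\]
Hence $F(y) = G_{N_0}(y) + o(1)$ in these cases.

Let $R = E$. For $t \in [x/2, 2x]$, Atkinson's formula (\cite{At}, \cite[Chapter 15]{Iv}) states that
\begin{align*}
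E(t) &= t^{1/4}\sum_{n \le x}\frac{a_n}{n^{3/4}}\,\frac{v(1 + v^2)^{-1/4}}{\operatorname{arsinh}v}\cos f(t, n)\\
&\quad - 2\sum_{n \le N'(t)}\frac{d(n)}{\sqrt n\,\log\frac t{2\pi n}}\cos\Bigl(t\log\frac t{2\pi n} - t + \frac\pi4\Bigr) + O(\log^2x),
\end{align*}
where $v = \sqrt{\pi n/(2t)}$ and
\[
f(t, n) = 2t\bigl(\operatorname{arsinh}v + v\sqrt{1 + v^2}\bigr) - \frac\pi4, \qquad
N'(t) = \frac t{2\pi} + \frac x2 - \sqrt{\frac{x^2}4 + \frac{xt}{2\pi}} .
\]
Put $U = x^{1/4 - 1/256}$. Since $|\zeta|^2 \ge 0$, for $0 \le h \le U$ we have
\[
E(x - h) - O(U\log x) \le E(x) \le E(x + h) + O(U\log x).
\]
We average these inequalities over $h$ with the weight $U^{-1}w_0(h/U)$, where $w_0$ is a fixed smooth probability density supported in $[0, 1]$, and insert Atkinson's formula with $t = x \pm h$.

Replacing $N'(t)$ by $N'(x)$ costs $O(Ux^{-1/2 + \varepsilon})$.
The phases in the second sum have derivative $\log(t/2\pi n) \gg 1$.
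In the first sum, $\partial_t f = 2\operatorname{arsinh}v \gg x^{1/256}/U$ for $n > N_0$.
Each further differentiation of a phase, and each differentiation of an amplitude, gains a factor $O(1/x)$.
So repeated integration by parts shows that the second sum, and the terms with $n > N_0$ in the first, contribute $O(1)$ to the averages.

For $n \le N_0$ and $z = \nu\sqrt t$, we have
\[
\frac{v(1 + v^2)^{-1/4}}{\operatorname{arsinh}v} = 1 + O\Bigl(\frac nx\Bigr), \qquad
f(t, n) = 2\pi\Bigl(z\sqrt n + \frac{n^{3/2}}{6z}\Bigr) - \frac\pi4 + O\Bigl(\frac{n^{5/2}}{x^{3/2}}\Bigr).
\]
Since $N_0^{11/4}x^{-3/2} \ll x^{-21/256}$, these terms sum to $x^{1/4}(G_{N_0}(z) + o(1))$.
Finally $|z - y| \ll Ux^{-1/2} = o(Y^{-1/2})$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Unif}]
It suffices to treat $Y \le k \le 2Y$.
For fixed $M$ and $|z - y| \le Y^{-1/2}$, we have $G_M(z) = F_M(y) + o(1)$. So Lemma \ref{Trunc} gives
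\begin{equation}\label{Reduce}
|F(y) - F_M(y)| \le \max_{|z - y| \le 1}|G_{N_0}(z) - G_M(z)| + o(1).
\end{equation}
We claim that, for $1 \le N \le N_0$ and $|b_n| \le 1$,
\begin{equation}\label{Block}
\frac1Y\sum_{Y/2 \le k \le 3Y}\ \max_{k \le z \le k+1}\Bigl|\sum_{N < n \le 2N}b_ne\Bigl(z\sqrt n + \frac{\kappa n^{3/2}}z\Bigr)\Bigr|^2 \ll N^{3/2 - 1/160}\log 2N .
\end{equation}
Choose a maximizing point for each $k$. Treating even and odd $k$ separately, we may assume that these points are $1$-separated.
Cover them by $O(YN^{-5/8})$ intervals $[z_0, z_0 + N^{5/8}]$ with $z_0 \ge Y/2$. On such an interval,
\[
z\sqrt n + \frac{\kappa n^{3/2}}z = \Bigl(z_0\sqrt n + \frac{\kappa n^{3/2}}{z_0}\Bigr) + (z - z_0)\bigl(\sqrt n - \eta n^{3/2}\bigr) + \kappa n^{3/2}\frac{(z - z_0)^2}{zz_0^2},
\]
where $\eta = \kappa z_0^{-2}$.
Since $Y \ge N^{32/33}$, we have $\eta \le N^{-31/16}$, and the last term is $O(N^{11/4}Y^{-3}) = O(1)$.
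We absorb the first term into $b_n$ and expand the exponential of the last term in a power series.
The sum over $n$ is then at most $\sum_{j \ge 0}C^j|S_j(z - z_0)|/j!$ in modulus, where $C$ is absolute and each $S_j$ is a sum of the form in Lemma \ref{Large}.
That lemma and Minkowski's inequality give \eqref{Block}.

Now split $G_{N_0} - G_M$ into blocks $N < n \le 2N$ with $N = 2^jM$.
In each block $a_nn^{-3/4} \ll N^{-3/4 + \varepsilon}$.
By \eqref{Reduce}, \eqref{Block} and Minkowski's inequality, the upper limit in the proposition is
\[
\ll \Bigl(\sum_{j \ge 0}(2^jM)^{-1/320 + 2\varepsilon}\Bigr)^2 \ll M^{-1/200}. \qedhere
\]
\end{proof}

\section{\textbf{Circles of integer radius}}\label{Sec_Int}

Computations for the circle problem, such as those of Keller and Swenson \cite{KS}, often take the radius to be an integer $k$.
The values of $P(k^2)$ show a strong preference for the negative sign, although Heath-Brown's limiting distribution for real radii has mean zero.
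His theorem says nothing about a set of radii of measure zero, but Proposition \ref{Unif} does. Put
\[
\mu = -\frac1{\pi\sqrt2}\sum_{m \ge 1}\frac{r(m^2)}{m^{3/2}} = -3.26\cdots
\quad\text{and}\quad
\sigma^2 = \frac1{2\pi^2}\sum_{n \text{ not a square}}\frac{r(n)^2}{n^{3/2}} .
\]

\begin{theorem}\label{Integer}
Let $X_q$ be as in Section \ref{Sec_Gaps}, with $R = P$.
If $k$ is chosen uniformly from the positive integers up to $Y$, then $k^{-1/2}P(k^2)$ converges in law to $\mu + \sum_{q > 1}X_q(0)$ as $Y \to \infty$. Moreover,
\[
\sum_{k \le Y}P(k^2) \sim \frac{2\mu}3Y^{3/2}
\quad\text{and}\quad
\sum_{k \le Y}P(k^2)^2 \sim \frac{\mu^2 + \sigma^2}2Y^2 .
\]
\end{theorem}

\begin{remark}
The approximation in the first step of the proof holds along every $1$-separated sequence of radii whose $k$-th term is $O(k)$. It uses no arithmetic property of the radii.
\end{remark}

\begin{proof}
We have $k^{-1/2}P(k^2) = F(k)$, and Proposition \ref{Unif} gives
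\begin{equation}\label{Discrete}
\limsup_{Y \to \infty}\frac1Y\sum_{k \le Y}|F(k) - F_M(k)|^2 \ll M^{-1/200}.
\end{equation}
The terms of $F_M(k)$ with $n$ a square do not depend on $k$. Their sum $\mu_M$ tends to $\mu$ as $M \to \infty$.
The vector $(k\sqrt q)_{1 < q \le M}$, with $q$ squarefree, is uniformly distributed modulo one.
Hence $F_M(k)$ converges in law, together with its moments, to $\mu_M$ plus the part of $\cF_M(0)$ with $q > 1$.
The terms of this part are orthogonal and have mean zero.
As $M \to \infty$, it therefore converges in mean square to $\sum_{q > 1}X_q(0)$, which has variance $\sigma^2$.

Together with \eqref{Discrete}, this proves the limit law. It also shows that the averages of $F(k)$ and $F(k)^2$ over $k \le Y$ tend to $\mu$ and $\mu^2 + \sigma^2$.
Partial summation completes the proof.
\end{proof}

\section{\textbf{Concluding remark}}

Theorem \ref{Gaps} describes the gaps of length comparable to $\sqrt x$.
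By \eqref{Weak} and the positivity of $\Lambda$, the gaps with $\delta_n \le u$ cover a proportion of $[1, X]$ whose limit tends to zero with $u$.
These short gaps may nevertheless be by far the most numerous.
Our method gives no asymptotic formula for $M_\alpha(X)$ when $0 \le \alpha < 1$, and in particular none for the number of sign changes.

At the other end, \eqref{Count} shows that $\limsup_{n \to \infty}\delta_n$ is at least the essential supremum of $\Lambda$.
We have not proved that equality holds, since a sparse sequence of longer gaps would not affect the limit law.

\end{document}
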